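\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\id{\operatorname{id}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Norm{\operatorname{N}}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\br{\mathbf r}
\newcommand\ba{\mathbf a}

\title{On odd-dimensional Hopf superalgebras and Yetter-Drinfeld Hopf algebras of coprime dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

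\begin{document}

\begin{abstract}
We prove that every complex Hopf superalgebra of odd dimension is purely even. More generally, a Yetter-Drinfeld Hopf algebra over a group of square-free order is an ordinary Hopf algebra whenever its dimension is coprime to the order of the group. We assume neither semisimplicity nor commutativity. As applications, we show that the trace of a Hopf algebra automorphism of order coprime to the dimension divides the dimension, and that self-dual Hopf algebras of square-free dimension are semisimple.
\end{abstract}

\maketitle

\section{Introduction}

Hopf algebras in the category of Yetter-Drinfeld modules over a finite group appear whenever a Hopf algebra projects onto a group algebra \cite{R2}, and so they occur throughout the classification of finite-dimensional Hopf algebras, see for example \cite{A}, \cite{So1}. One important family consists of the Hopf superalgebras, for which the group has order 2. A Yetter-Drinfeld Hopf algebra is called \emph{trivial} if its braiding is the flip, in which case it is an ordinary Hopf algebra. A Hopf superalgebra is trivial exactly when it is \emph{purely even}, that is, when its odd part is zero. In this work we study which dimensions force triviality.

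Hopf superalgebras of small dimension were classified by Aissaoui and Makhlouf \cite{AM} and by Shibata, Shimizu and Wakao \cite{SSW1}, \cite{SSW2}. No example of odd dimension with non-zero odd part has appeared. It is known that there is none of odd prime dimension \cite{SSW1}, and the same was recently proved for the square of an odd prime \cite[Theorem 4.1]{SSW2}. These results go through the classification of Hopf algebras of dimensions $2p$ and $2p^2$. They leave open whether every Hopf superalgebra of odd dimension is purely even.

For other groups, the closest results are due to Sommerh\"auser. He showed in \cite{So1} that a non-trivial cocommutative cosemisimple Yetter-Drinfeld Hopf algebra over a group of prime order $p$ has dimension divisible by $p$. His triviality theorem \cite{So2} states that a commutative semisimple Yetter-Drinfeld Hopf algebra over a finite abelian group is trivial if its dimension is coprime to the order of the group.

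We answer the question on Hopf superalgebras in every odd dimension. We also remove both the commutativity and the semisimplicity from the triviality theorem for all groups of square-free order, abelian or not. Our main result is the following.

\begin{mainthm}
Let $R$ be a finite-dimensional Yetter-Drinfeld Hopf algebra over a finite group $\Gamma$, and assume that $\dim R$ is coprime to $|\Gamma|$.
\begin{enumerate}[leftmargin=*, label=(\alph*)]
\item If $|\Gamma|$ is prime, then the action or the coaction of $\Gamma$ on $R$ is trivial.
\item If $|\Gamma|$ is square-free, then $R$ is trivial.
\end{enumerate}
In particular, every Hopf superalgebra of odd dimension is purely even.
\end{mainthm}

Coprimality is necessary, as the quantum line $\C[v]/(v^p)$ over the group of order $p$ shows.

Our use of invertible objects parallels the work of Czenky and Plavnik on odd-dimensional modular categories. They let the invertible objects act, determine the effect of this action through the balancing equation, and then count modulo $p$ to prove that the ranks of certain graded components are divisible by $p$ \cite[Lemma 2.3, Proposition 5.6]{CP}. Our categories are neither semisimple nor modular, but they have many invertible objects with a twist satisfying the balancing equation. We use them to grade the coinvariants of the tensor powers of $R$, and we count modulo large powers of $p$. The components whose twist has order divisible by $p$ turn out to have dimensions that tend to zero $p$-adically. In the limit we obtain exact information on the inverse of the character of $R$, see Proposition \ref{pro:inverse}.

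Two ingredients are borrowed. The operator that we use for counting is the cyclic rotation of Connes and Moscovici \cite{CM}, whose traces are generalized Frobenius-Schur indicators \cite{KSZ}, \cite{NS}. Comparing the trace of such a rotation with a dimension modulo $p$ is the method of Kashina, Sommerh\"auser and Zhu in their proof of Cauchy's theorem for semisimple Hopf algebras \cite{KSZ}. The last step for odd $p$ is Burnside's classical argument that an algebraic integer of small norm must vanish.

Our results also bear on Andruskiewitsch's question of whether all Hopf algebras of square-free dimension are semisimple \cite[Question 6.5]{A}. The answer is known to be positive in dimension $pq$ \cite{Ng}, \cite{ZLY}, for pointed Hopf algebras \cite{X}, and for quasitriangular ones \cite{BYZ}. We do not settle this question in general, but we answer it for self-dual Hopf algebras, see Corollary \ref{cor:selfdual}.

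Sections \ref{sec:powers} and \ref{sec:character} apply to every finite abelian group. Our final argument, however, needs Sylow subgroups of prime order, so Theorem \ref{thm:main} does not contain \cite{So2}. We expect the following common generalization, which we have not been able to prove.

\begin{conjecture}
A finite-dimensional Yetter-Drinfeld Hopf algebra over a finite group $\Gamma$ is trivial if its dimension is coprime to $|\Gamma|$.
\end{conjecture}

Section \ref{sec:prelim} recalls the results that we need and sets up the weights and their twist. In Section \ref{sec:powers} we study rotations of tensor powers and prove two congruences. In Section \ref{sec:character} we pass to the limit and obtain arithmetic properties of the character of $R$. Section \ref{sec:main} contains the proof of the main theorem. In Section \ref{sec:hopf} we give the applications to ordinary Hopf algebras.

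\section{Preliminaries}\label{sec:prelim}

We work over $\C$, and all Hopf algebras and modules are finite-dimensional. Our statements involve finitely many structure constants, so they hold over any algebraically closed field of characteristic zero. We write $\Delta(h)=h_1\otimes h_2$. Congruences are taken in the ring of all algebraic integers.

For a prime $\ell$ and an element $z$ of finite order in a group, $z=z_\ell z_{\ell'}$ denotes the decomposition into the $\ell$-part and the part of order prime to $\ell$. We use the same notation for finite abelian groups, and $\widehat G$ denotes the character group of $G$.

\subsection{Finite-dimensional Hopf algebras}

Let $H$ be a Hopf algebra with antipode $S$ and group of group-like elements $G(H)$. We use the following results.

\begin{enumerate}[leftmargin=*, label=(H\arabic*)]
\item\label{NZ} If $B\subseteq H$ is a Hopf subalgebra, then every left $(H,B)$-Hopf module is free over $B$ \cite{NZ}. In particular, $|G(H)|$ divides $\dim H$.
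\item\label{Rad} Let $g\in G(H)$ and $\alpha\in G(H^*)$ be the distinguished group-like elements. Up to replacing them by their inverses, we have
$$S^4(h)=g\,\big(\alpha(h_1)\,h_2\,\alpha^{-1}(h_3)\big)\,g^{-1}$$
for all $h\in H$ \cite{R1}. The conjugations by $g$ and by $\alpha$ commute, so $S$ has finite order. The elements $g$ and $\alpha$ are fixed by all Hopf algebra automorphisms, and hence they are central in $G(H)$ and $G(H^*)$, respectively.
\item\label{LR} $H$ is semisimple if and only if $H^*$ is semisimple, if and only if $\Tr(S^2)\neq 0$ \cite{LR}.
\end{enumerate}

\subsection{Yetter-Drinfeld Hopf algebras}

A Yetter-Drinfeld module over a finite group $\Gamma$ is a $\Gamma$-graded $\Gamma$-module $V=\bigoplus_{g}V_g$ with $g'\cdot V_g=V_{g'gg'^{-1}}$. These form a braided category, with $c(v\otimes w)=g\cdot w\otimes v$ for $v\in V_g$. A \emph{Yetter-Drinfeld Hopf algebra} over $\Gamma$ is a Hopf algebra $R$ in this category. Its coaction is trivial if $R$ is concentrated in degree $1$. A Hopf superalgebra is a Yetter-Drinfeld Hopf algebra over the group of order $2$ in which both the grading and the action are given by the parity.

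The \emph{bosonization} $R\#\C\Gamma$ is an ordinary Hopf algebra containing $R$ and $\C\Gamma$, with a Hopf projection $\pi$ onto $\C\Gamma$. Conversely, every Hopf algebra with a projection onto $\C\Gamma$ has this form \cite{R2}. For $v\in R_g$ and $g'\in\Gamma$ we have
\begin{equation}\label{eq:boson}
g'vg'^{-1}=g'\cdot v,\qquad \pi(v_1)\otimes v_2=g\otimes v,\qquad v_1\otimes\pi(v_2)=v\otimes 1,\qquad S^2(v)=g^{-1}\cdot S_R^2(v).
\end{equation}
The restriction $T$ of $S^2$ to $R$ is an automorphism of the Yetter-Drinfeld Hopf algebra $R$, and it has finite order by \ref{Rad}.

\subsection{Weights and the balancing equation}\label{sub:weights}

From here until the end of Section \ref{sec:character}, let $R$ be a Yetter-Drinfeld Hopf algebra of dimension $n$ over a finite \emph{abelian} group $\Gamma$. Set
$$G=\Gamma\times\widehat\Gamma\times\langle\kappa\rangle,$$
where $\kappa$ has the same order as $T$. We extend the action of $\Gamma$ on $R$ to $G$ by letting $\eta\in\widehat\Gamma$ act on $R_g$ by the scalar $\eta(g)$, and $\kappa$ by $T$. With its original grading, $R$ is a Yetter-Drinfeld Hopf algebra over $G$. Let
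$$H=R\#\C G.$$
By \eqref{eq:boson}, we have $S^2(h)=\kappa h\kappa^{-1}$ for all $h\in H$.

We call the elements of $\widehat G$ \emph{weights}, and we regard them as one-dimensional $H$-modules through $\pi$. For a weight $\mu$, let $\gamma_\mu\in\widehat\Gamma$ be the restriction of $\mu$ to $\Gamma$, and let $g_\mu\in\Gamma$ be the element with $\mu(\eta)=\eta(g_\mu)$ for all $\eta\in\widehat\Gamma$. Both depend multiplicatively on $\mu$, and $\mu(\gamma_\lambda)=\lambda(g_\mu)$. We have
\begin{equation}\label{eq:central}
\mu(h_1)\,h_2\,\mu^{-1}(h_3)=\gamma_\mu h\gamma_\mu^{-1}\qquad\text{for all } h\in H.
\end{equation}
Indeed, both sides are algebra maps, and they agree on $G$ and on $R$ by \eqref{eq:boson}. In categorical terms, \eqref{eq:central} says that $\mu$ is an invertible object of the center of the category of $H$-modules.

We define
$$q(\mu)=\mu(g_\mu)=\mu(\gamma_\mu),\qquad \theta(\mu)=\mu(\kappa)\,q(\mu),\qquad x_\mu=\kappa g_\mu\gamma_\mu\in G.$$
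The \emph{twist} $\theta$ satisfies the \emph{balancing equation}
\begin{equation}\label{eq:balancing}
\theta(\lambda\mu)=\theta(\lambda)\,\theta(\mu)\,\lambda(g_\mu\gamma_\mu).
\end{equation}

The \emph{character} of $R$ is the element
$$\br=\sum_{\lambda\in\widehat G}\br_\lambda\,[\lambda]\in\Z[\widehat G],$$
where $\br_\lambda$ is the dimension of the subspace of weight $\lambda$ of $R$. We view elements of the group ring also as functions on $G$, so that $\br(x)=\Tr(x|_R)$. Since $G$ fixes $1\in R$, an element of $G$ that acts on $R$ as a scalar acts trivially.

\section{Results on tensor powers}\label{sec:powers}

In this section we let a cyclic group act on the coinvariants of a tensor power, and we determine how this action changes under tensoring with an invertible object. We then count modulo powers of a prime.

\subsection{Rotations}

For a weight $\mu$, put $K_\mu=(\kappa\gamma_\mu)^{-1}$. Given an $H$-module $X$ and $m\ge1$, define
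$$(Ef)(v_1\otimes\dots\otimes v_m)=f(K_\mu v_m\otimes v_1\otimes\dots\otimes v_{m-1}),\qquad f\in\Hom_H(X^{\otimes m},\mu).$$

\begin{lemma}\label{lem:rotation}
$E$ is an operator on $\Hom_H(X^{\otimes m},\mu)$, and $E^m=\theta(\mu)^{-1}\id$.
\end{lemma}

\begin{proof}
Write $K=K_\mu$ and $Y=X^{\otimes(m-1)}$. For $v\in X$ and $w\in Y$, the $H$-linearity of $f$ and the identity $h_2S^{-1}(h_1)=\varepsilon(h)1$ give
$$f(v\otimes hw)=\mu(h_2)\,f(S^{-1}(h_1)v\otimes w).$$
By \eqref{eq:central} we have $Kh=\mu^{-1}(h_1)S^{-2}(h_2)\mu(h_3)K$. Therefore
\begin{align*}
(Ef)(h_1w\otimes h_2v)&=f(Kh_2v\otimes h_1w)=\mu(h_2)\,f(S^{-1}(h_1)Kh_3v\otimes w)\\
&=\mu(h_3)\,f(S^{-1}(h_1)S^{-2}(h_2)Kv\otimes w)=\mu(h)\,(Ef)(w\otimes v),
\end{align*}
and so $Ef$ is $H$-linear. Finally, $E^mf=f\circ K^{\otimes m}=\mu(K)f=\theta(\mu)^{-1}f$.
\end{proof}

Let $\ell$ be a prime and $m$ a power of $\ell$. There is a unique root of unity $\xi$ of order prime to $\ell$ with $\xi^m=\theta(\mu)_{\ell'}$. The operator $\overline E=\xi E$ satisfies
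\begin{equation}\label{eq:Ebar}
\overline E^{\,m}=\theta(\mu)_\ell^{-1}\id,
\end{equation}
so its order is a power of $\ell$. We denote its trace by $\nu_m^\mu(X)$. This is an algebraic integer.

\begin{lemma}\label{lem:indicators}
Let $d$ and $m$ be powers of $\ell$.
\begin{enumerate}[leftmargin=*, label=(\alph*)]
\item\label{it:add} $\nu_m^\mu(X\oplus Y)=\nu_m^\mu(X)+\nu_m^\mu(Y)$.
\item\label{it:power} The trace of $\overline E^{\,d}$ on $\Hom_H(X^{\otimes dm},\mu)$ equals $\nu_m^\mu(X^{\otimes d})$.
\item\label{it:shift} For every weight $\lambda$,
$$\nu_m^\mu(X\otimes\lambda)=\big(\lambda(x_\mu)^{-1}q(\lambda)^m\big)_\ell\;\nu_m^{\mu\lambda^{-m}}(X).$$
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:add} The space $\Hom_H((X\oplus Y)^{\otimes m},\mu)$ is a direct sum indexed by the words of length $m$ in $X$ and $Y$. The operator $E$ shifts the words cyclically, and only the two constant words are fixed.

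\ref{it:power} The operator $E^d$ is the rotation associated with $X^{\otimes d}$, and $\xi^d$ is the corresponding normalizing scalar.

\ref{it:shift} Put $\gamma=\gamma_\lambda$ and $\mu'=\mu\lambda^{-m}$. By \eqref{eq:central}, the map $v\mapsto\gamma^{-1}v$ is an isomorphism of $H$-modules $\lambda\otimes X\to X\otimes\lambda$. Hence
$$\Phi(v_1\otimes\dots\otimes v_m)=v_1\otimes\gamma^{-1}v_2\otimes\dots\otimes\gamma^{1-m}v_m$$
is an isomorphism $(X\otimes\lambda)^{\otimes m}\to X^{\otimes m}\otimes\lambda^m$. Thus $f\mapsto f\Phi$ identifies $\Hom_H(X^{\otimes m},\mu')$ with $\Hom_H((X\otimes\lambda)^{\otimes m},\mu)$. Let $E'$ and $E$ be the rotations of these two spaces. Using $f\circ\gamma^{\otimes m}=\mu'(\gamma)f$ and $K_{\mu'}=K_\mu\gamma^m$, we find
\begin{align*}
E(f\Phi)(v_1\otimes\dots\otimes v_m)&=\lambda(K_\mu)\,f(K_\mu v_m\otimes\gamma^{-1}v_1\otimes\dots\otimes\gamma^{1-m}v_{m-1})\\
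&=\lambda(K_\mu)\mu'(\gamma)^{-1}f(\gamma K_\mu v_m\otimes v_1\otimes\dots\otimes\gamma^{2-m}v_{m-1})\\
&=u\cdot(E'f)\Phi(v_1\otimes\dots\otimes v_m),
\end{align*}
where
$$u=\lambda(K_\mu)\mu'(\gamma)^{-1}=\lambda(x_\mu)^{-1}q(\lambda)^m.$$
The balancing equation \eqref{eq:balancing} gives $\theta(\mu')=u^m\theta(\mu)$. So the normalizing scalars of $E'$ and $E$ are related by $\xi'=u_{\ell'}\xi$, and $\overline E$ corresponds to $u_\ell\overline{E'}$.
\end{proof}

\subsection{Counting modulo powers of a prime}

Let $P=H\otimes_{\C G}\C$ be the module induced from the trivial character. As a $G$-module, $P$ is isomorphic to $R$. For every $H$-module $V$ we have $P\otimes V\simeq H\otimes_{\C G}V$. It follows that
\begin{equation}\label{eq:powers}
P^{\otimes d}\simeq\bigoplus_{\lambda\in\widehat G}(P\otimes\lambda)^{\oplus(\br^{d-1})_\lambda},\qquad \dim\Hom_H(P^{\otimes d},\mu)=(\br^{d-1})_\mu.
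\end{equation}

Choose a finitely generated subfield $F\subset\C$ that contains the structure constants of $H$ in a basis formed from $G$ and weight vectors of $R$, as well as the roots of unity of orders $|G|$ and $\ell^2$. The rotations $\overline E$ for \emph{all} tensor powers of $P$ are defined over this one field. Since $F$ is finitely generated, the roots of unity of $\ell$-power order in $F$ form a finite group. Let $w$ be its order.

\begin{lemma}\label{lem:congruence}
Let $U$ be an operator of $\ell$-power order on a finite-dimensional $F$-vector space $W$, and let $d\geq w$ be a power of $\ell$. Then
$$\Tr(U^d)\equiv\dim W\pmod{d/w}.$$
\end{lemma}

\begin{proof}
Let $\zeta$ be a root of unity of order $ew$, where $e>1$ is a power of $\ell$. Then $\zeta^e$ lies in $F$ and is not an $\ell$-th power in $F$. As $F$ contains the roots of unity of order $\ell^2$, the polynomial $t^e-\zeta^e$ is irreducible over $F$ \cite[Chapter VI, Theorem 9.1]{L}. So the characteristic polynomial of $U$ is a product of factors $t^e-\omega$, with $e\geq1$ a power of $\ell$ and $\omega^w=1$.

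Such a factor contributes $e$ to $\dim W$. If $e\leq d/w$, then the $d$-th power of each of its roots is $1$, so it also contributes $e$ to $\Tr(U^d)$. If $e>d/w$, then it contributes either $0$ or $e\omega^{d/e}$ to $\Tr(U^d)$, and both contributions are divisible by $d/w$.
\end{proof}

\begin{pro}\label{pro:congruences}
Let $d\geq w$ and $m$ be powers of $\ell$, and let $\mu$ be a weight. The following congruences hold modulo $d/w$:
\begin{align}
\big(\theta(\mu)_\ell^{-1}-1\big)\,(\br^{d-1})_\mu&\equiv0,\label{eq:cong1}\\
(\br^{dm-1})_\mu&\equiv\sum_{\lambda\in\widehat G}(\br^{d-1})_\lambda\,\big(\lambda(x_\mu)^{-1}q(\lambda)^m\big)_\ell\;\nu_m^{\mu\lambda^{-m}}(P).\label{eq:cong2}
\end{align}
\end{pro}

\begin{proof}
For \eqref{eq:cong1}, apply Lemma \ref{lem:congruence} to $\overline E$ on $\Hom_H(P^{\otimes d},\mu)$, and use \eqref{eq:Ebar} and \eqref{eq:powers}. For \eqref{eq:cong2}, apply it to $\overline E$ on $\Hom_H(P^{\otimes dm},\mu)$. By Lemma \ref{lem:indicators} \ref{it:power}, the trace of $\overline E^{\,d}$ is $\nu_m^\mu(P^{\otimes d})$. By \eqref{eq:powers} and Lemma \ref{lem:indicators} \ref{it:add} and \ref{it:shift}, this is the right-hand side of \eqref{eq:cong2}.
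\end{proof}

\section{Results on the character}\label{sec:character}

We now keep $m$ fixed and let $d$ grow, which turns the congruences above into equalities. Given a prime $\ell$, fix an embedding $\overline\Q\subset\overline\Q_\ell$. Let $L$ be the extension of $\Q_\ell$ generated by the roots of unity of order $|G|$, and let $Q$ be the cardinality of its residue field. Then $Q\equiv1$ modulo $|G_{\ell'}|$. All limits below are $\ell$-adic and are taken as $d$ runs through the powers of $Q$. If $z$ is a unit of the ring of integers of $L$, then $z^d$ converges to a root of unity $\omega(z)$, which is multiplicative in $z$ and depends only on the residue class of $z$.

\begin{pro}\label{pro:unit}
Let $x\in G$ be such that $\br(x)\neq0$, and let $k$ be coprime to $|G|$. Then $\br(x^k)/\br(x)$ is an algebraic unit.
\end{pro}

\begin{proof}
Note that $\br(x^k)$ is a Galois conjugate of $\br(x)$. By Dirichlet's theorem, there is a prime $\ell\equiv k\pmod{|G|}$ that does not divide the norm of $\br(x)$. Take $m=\ell$ in \eqref{eq:cong2}. Since $\ell$ does not divide $|G|$, the roots of unity in that formula are equal to $1$. Multiplying by $\mu(x)$ and summing over $\mu$, we get
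$$\br(x)^{d\ell-1}\equiv\br(x^\ell)^{d-1}z\pmod{d/w},\qquad\text{where } z=\sum_{\mu}\nu_\ell^\mu(P)\,\mu(x).$$
The algebraic integer $z$ does not depend on $d$. Since $\br(x^\ell)\equiv\br(x)^\ell\pmod\ell$, we have $\omega(\br(x^\ell))=\omega(\br(x))^\ell$. Passing to the limit gives $z=\br(x^\ell)/\br(x)$. Hence $\br(x^k)/\br(x)$ is an algebraic integer. The same argument, applied to $x^k$ and the inverse of $k$ modulo $|G|$, shows that its inverse is also an algebraic integer.
\end{proof}

Let $p$ be a prime. Write $\widehat G=A\times A'$, where $A=\widehat{G_p}$ and $A'=\widehat{G_{p'}}$. For $\mu\in A$, let
$$\bar x_\mu=\kappa_p\,g_\mu\gamma_\mu\in G_p.$$
Let $y\in G_{p'}$ be such that the norm of $\br(y)$ is not divisible by $p$, and put
$$\br^y=\sum_{\lambda\in\widehat G}\br_\lambda\,\lambda(y)\,[\lambda_p]\in\overline\Q[A].$$
The value of $\br^y$ at $x\in G_p$ is $\br(yx)$, which is congruent to $\br(y)$ modulo every prime above $p$. Hence $\br^y$ is invertible. We denote its inverse by $\ba^y=\sum_{\mu\in A}\ba^y_\mu[\mu]$. If $p$ does not divide $n$, then we may take $y=1$. In that case we write $\ba=\ba^1$, and its coefficients are rational.

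\begin{pro}\label{pro:inverse}
Let $\mu\in A$.
\begin{enumerate}[leftmargin=*, label=(\alph*)]
\item\label{it:support} If $\theta(\mu)\neq1$, then $\ba^y_\mu=0$.
\item\label{it:integral} The number $\br(y\bar x_\mu^{-1})\,\ba^y_\mu$ is an algebraic integer.
\end{enumerate}
\end{pro}

\begin{proof}
Take $\ell=p$, and let $\omega=\omega(\br(y))$. For every $x\in G_p$ we have $\br(yx)^d\to\omega$. Therefore $(\br^y)^{d-1}\to\omega\,\ba^y$. Note also that, for every $e\geq0$,
$$\big((\br^y)^e\big)_\mu=\sum_{\mu'\in A'}\mu'(y)\,(\br^e)_{\mu\mu'}.$$

\ref{it:support} By \eqref{eq:balancing}, we have $\theta(\mu\mu')_p=\theta(\mu)$ for all $\mu'\in A'$. Multiply the congruence \eqref{eq:cong1} for the weight $\mu\mu'$ by $\mu'(y)$, and sum over $\mu'$. In the limit we obtain $(\theta(\mu)^{-1}-1)\,\omega\,\ba^y_\mu=0$.

\ref{it:integral} Fix a power $m$ of $Q$ that is divisible by $|G_p|$. For $\lambda\in\widehat G$ and $\mu'\in A'$ we have
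$$\lambda^m=\lambda_{p'},\qquad \big(\lambda(x_{\mu\mu'})^{-1}q(\lambda)^m\big)_p=\lambda(\bar x_\mu)^{-1}.$$
Multiply the congruence \eqref{eq:cong2} for the weight $\mu\mu'$ by $\mu'(y)$, and sum over $\mu'$. This gives
$$\big((\br^y)^{dm-1}\big)_\mu\equiv\br(y\bar x_\mu^{-1})^{d-1}z\pmod{d/w},\qquad\text{where } z=\sum_{\mu'\in A'}\mu'(y)\,\nu_m^{\mu\mu'}(P).$$
In the limit, $\omega\,\ba^y_\mu=\omega z/\br(y\bar x_\mu^{-1})$. So the number in the statement equals the algebraic integer $z$.
\end{proof}

Part \ref{it:support} is analogous to Osima's theorem that the block idempotents of a finite group are supported on $p$-regular elements, see \cite{Nav}.

\begin{remark}\label{rem:support}
An invertible element of $\overline\Q[A]$ that is supported on a subgroup has its inverse supported on the same subgroup. Thus $\supp\ba^y$ lies in the subgroup generated by the $p$-parts of the weights of $R$, and $\supp\ba$ generates this subgroup. In particular, $x\in G_p$ acts trivially on $R$ if and only if $\mu(x)=1$ for all $\mu\in\supp\ba$.
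\end{remark}

For the rest of this section, assume that $p$ is odd and does not divide $n$. Let $\zeta$ be a primitive $p$-th root of unity, and let $\Norm$ be the norm of $\Q(\zeta)/\Q$.

\begin{lemma}\label{lem:nx}
Let $x\in G$ have order $p$.
\begin{enumerate}[leftmargin=*, label=(\alph*)]
\item\label{it:nx} There is a positive integer $n_x$ such that $\br(x^k)/n_x$ is a unit of $\Z[\zeta]$ for all $k$ prime to $p$. If $n_x\geq n$, then $x$ acts trivially on $R$.
\item\label{it:zero} If there is a $p$-th root of unity that is not of the form $\mu(x)$ with $\mu\in\supp\ba$, then $x$ acts trivially on $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:nx} We have $\br(x)\equiv n\pmod{1-\zeta}$, so the ideal of $\Z[\zeta]$ generated by $\br(x)$ is prime to $p$. It is Galois invariant by Proposition \ref{pro:unit}. Since $\Q(\zeta)$ is unramified away from $p$, this ideal is generated by a positive integer $n_x$. Now
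$$n_x^{p-1}=\prod_{k=1}^{p-1}|\br(x^k)|\leq n^{p-1},$$
and equality forces $x$ to act as a scalar, hence trivially.

\ref{it:zero} Let $\beta_k$ be the sum of the $\ba_\mu$ with $\mu(x)=\zeta^k$. Then $\sum_k\beta_k=1/n$ and $\sum_k\beta_k\zeta^k=1/\br(x)$. By part \ref{it:nx}, the number $n_x\sum_k\beta_k\zeta^k$ lies in $\Z[\zeta]$, which means that $n_x(\beta_k-\beta_{k'})\in\Z$ for all $k$ and $k'$. By hypothesis some $\beta_{k'}$ is zero. Hence every $n_x\beta_k$ is an integer, and so is their sum $n_x/n$. The claim follows from part \ref{it:nx}.
\end{proof}

\section{Application: groups of square-free order}\label{sec:main}

We now prove Theorem \ref{thm:main}. Almost all of the work concerns groups of prime order.

\begin{pro}\label{pro:prime}
Let $R$ be a Yetter-Drinfeld Hopf algebra over a group $\Gamma$ of prime order $p$, and assume that $p$ does not divide $n=\dim R$. Then the action or the coaction of $\Gamma$ on $R$ is trivial.
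\end{pro}

\begin{proof}
We use the notation of the previous sections. Let $\zeta$ be a primitive $p$-th root of unity. Choose generators $\sigma\in\Gamma$ and $\tau\in\widehat\Gamma$ with $\tau(\sigma)=\zeta$. We must show that $\sigma$ or $\tau$ acts trivially on $R$.

For $\mu\in A$, define $s,t\in\Z/p\Z$ by $\mu(\tau)=\zeta^s$ and $\mu(\sigma)=\zeta^t$. Then
$$g_\mu=\sigma^s,\qquad\gamma_\mu=\tau^t,\qquad q(\mu)=\zeta^{st},\qquad \bar x_\mu=\kappa_p\sigma^s\tau^t.$$
By Proposition \ref{pro:inverse} \ref{it:support},
\begin{equation}\label{eq:conic}
\mu(\kappa_p)=\zeta^{-st}\qquad\text{for all }\mu\in\supp\ba.
\end{equation}
In particular, an element of $\supp\ba$ is determined by $(s,t)$. Since $\ba$ is rational, Proposition \ref{pro:inverse} \ref{it:integral} and complex conjugation show that
\begin{equation}\label{eq:integral}
\br(\bar x_\mu)\,\ba_\mu\ \text{ is an algebraic integer for all }\mu\in A.
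\end{equation}

\medskip
\textbf{Case $p=2$:} let $\alpha_{s,t}=n\ba_\mu$ if there is a $\mu\in\supp\ba$ with coordinates $(s,t)$, and let $\alpha_{s,t}=0$ otherwise. These four rational numbers add up to $1$. Put $\rho_{s,t}=n/\br(\kappa_2\sigma^s\tau^t)$. By \eqref{eq:conic},
\begin{equation}\label{eq:rho}
\rho_{s,t}=\sum_{s',t'}\alpha_{s',t'}(-1)^{s't'+st'+ts'}=(-1)^{st}\,(1-2\alpha_{s+1,t+1}).
\end{equation}
We have $|\rho_{s,t}|\geq1$, and $\rho_{s,t}\neq-1$ because no element of $G$ acts on $R$ as $-\id$. By \eqref{eq:integral}, the quotient $\alpha_{s,t}/\rho_{s,t}$ is an integer.

If $\alpha_{0,0}=0$, then \eqref{eq:rho} gives $\rho_{1,1}=-1$. Hence $\alpha_{0,0}\neq0$.

Suppose that $\alpha=\alpha_{s,t}$ and $\alpha'=\alpha_{s+1,t+1}$ are both non-zero. Then integrality gives $|\alpha|\geq|1-2\alpha'|\geq1$ and $|\alpha'|\geq|1-2\alpha|\geq1$. A real number $b$ with $|1-2b|\geq1$ satisfies $|1-2b|\geq|b|$, with equality only for $b=1$. Thus
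$$|\alpha|\geq|1-2\alpha'|\geq|\alpha'|\geq|1-2\alpha|\geq|\alpha|,$$
and so $\alpha=\alpha'=1$. Exchanging the two pairs of indices if necessary, we may assume that $st=0$. Then $\rho_{s,t}=-1$ by \eqref{eq:rho}, a contradiction.

It follows that $\alpha_{1,1}=0$ and $\alpha_{1,0}\alpha_{0,1}=0$. So one of the coordinates $s$ and $t$ vanishes on $\supp\ba$. By Remark \ref{rem:support}, either $\tau$ or $\sigma$ acts trivially.

\medskip
\textbf{Case $p$ odd:} we first determine the action of $\kappa_p$. Let $g$ and $\alpha$ be the distinguished group-like elements of $B=R\#\C\Gamma$. Since $g$ is central in $G(B)$, the element $g_p$ and $\Gamma$ generate a $p$-group. As $p^2$ does not divide $\dim B$, we get $g_p\in\Gamma$ from \ref{NZ}. In the same way, $\alpha_p$ is the composition of $\pi$ with a character of $\Gamma$. By \ref{Rad} and \eqref{eq:boson}, the $p$-part of $T^2$ is then given by the action of an element of $\Gamma\times\widehat\Gamma$. Since $p$ is odd, there are $i,j\in\Z/p\Z$ such that $\kappa_p$ acts on $R$ as $\sigma^i\tau^j$.

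We pass to the coordinates $u=s+i$ and $v=t+j$. Then $\bar x_\mu$ acts on $R$ as $\sigma^u\tau^v$. By Remark \ref{rem:support}, we have $\mu(\kappa_p)=\zeta^{it+js}$ on $\supp\ba$, so \eqref{eq:conic} becomes
$$uv=ij\qquad\text{on }\supp\ba.$$
If $ij\neq0$, then $v$ does not take the value $0$ on $\supp\ba$, and $\sigma$ acts trivially by Lemma \ref{lem:nx} \ref{it:zero}. So we assume that $uv=0$ on $\supp\ba$.

Let $\beta_k$ be the sum of the $\ba_\mu$ with $v=k$, and let $\beta'_k$ be the sum of those with $u=k$. Put $f=\zeta^{-j}\br(\sigma)$ and $f'=\zeta^{-i}\br(\tau)$. Then
$$\sum_k\beta_k=\sum_k\beta_k'=\frac1n,\qquad\sum_k\beta_k\zeta^k=\frac1f,\qquad\sum_k\beta'_k\zeta^k=\frac1{f'}.$$
For $k\neq0$, the sum $\beta_k$ has at most one non-zero term $\ba_\mu$, the one with $(u,v)=(0,k)$. For this $\mu$, the element $\bar x_\mu$ acts as $\tau^k$. The situation for $\beta'_k$ is symmetric. Hence \eqref{eq:integral} and Lemma \ref{lem:nx} \ref{it:nx} give
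\begin{equation}\label{eq:cross}
n_\tau\beta_k\in\Z\quad\text{and}\quad n_\sigma\beta'_k\in\Z\qquad\text{for all }k\neq0.
\end{equation}

We next reduce to the case in which $f$ and $f'$ are real. By Lemma \ref{lem:nx} \ref{it:nx}, the quotient $\bar f/f$ is a unit. All its conjugates have absolute value $1$, so it is a root of unity. It is congruent to $1$ modulo $1-\zeta$, and therefore $\bar f=\zeta^ef$ for some $e\in\Z/p\Z$. This means that $\sum_k(\beta_{-k}-\beta_{k+e})\zeta^k=0$. The coefficients in this sum are thus all equal, and they add up to zero. Hence $\beta_0=\beta_e$. If $e\neq0$, then \eqref{eq:cross} shows that $n_\tau\beta_k\in\Z$ for all $k$. In that case $n_\tau/n$ is an integer, and $\tau$ acts trivially by Lemma \ref{lem:nx} \ref{it:nx}. Likewise, if $f'$ is not real, then $\sigma$ acts trivially.

Assume now that $f$ and $f'$ are real, and consider
$$z=f'\Big(\frac1f-\frac1n\Big)=f'\sum_{k\neq0}\beta_k(\zeta^k-1),\qquad z'=f\Big(\frac1{f'}-\frac1n\Big)=f\sum_{k\neq0}\beta'_k(\zeta^k-1).$$
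The numbers $f/n_\sigma$ and $f'/n_\tau$ are units. By \eqref{eq:cross}, both $z$ and $z'$ lie in $(1-\zeta)\Z[\zeta]$. Hence $p^2$ divides the norm of
$$zz'=\Big(1-\frac fn\Big)\Big(1-\frac{f'}n\Big).$$
The conjugates of $f$ are the real numbers $f_k=\zeta^{-jk}\br(\sigma^k)\leq n$, for $1\leq k\leq p-1$. Moreover, $n+\sum_kf_k$ is $p$ times the dimension of the $\zeta^j$-eigenspace of $\sigma$ on $R$, so it is non-negative. Thus $\sum_k(1-f_k/n)\leq p$. The inequality of arithmetic and geometric means gives
$$0\leq\Norm\Big(1-\frac fn\Big)\leq\Big(\frac p{p-1}\Big)^{p-1}<3,$$
and the same holds for $f'$. So $0\leq\Norm(zz')<9\leq p^2$, which forces $zz'=0$. Therefore $f=n$ or $f'=n$. Then $\sigma$ or $\tau$ acts as a scalar, and hence trivially.
\end{proof}

To deal with non-abelian groups, we restate this result for ordinary Hopf algebras. In this form it is an analogue of Burnside's normal complement theorem.

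\begin{cor}\label{cor:central}
Let $B$ be a Hopf algebra and $p$ a prime such that $p^2$ does not divide $\dim B$. Let $b\in G(B)$ and $\beta\in G(B^*)$ have order $p$. Then $\beta(b)\neq1$, and either $b$ is central in $B$ or $\beta$ is central in $B^*$.
\end{cor}

\begin{proof}
Let $\Gamma=\langle b\rangle$ and $M=\{h\in B: h_1\beta(h_2)=h\}$. Then $\Delta(M)\subseteq B\otimes M$. Since $B^*$ is free over $\C\langle\beta\rangle$, we have $\dim M=\dim B/p$. If $\beta(b)=1$, then $bM\subseteq M$, so $M$ is a left $(B,\C\Gamma)$-Hopf module. By \ref{NZ}, this implies that $p$ divides $\dim B/p$, a contradiction.

Hence $\beta(b)\neq1$, and the Hopf algebra surjection $B\to(\C\langle\beta\rangle)^*$ restricts to an isomorphism on $\C\Gamma$. Thus $B\simeq R\#\C\Gamma$, where $\dim R$ is prime to $p$ and $\beta$ factors through the projection. We apply Proposition \ref{pro:prime} and \eqref{eq:boson}. If the action on $R$ is trivial, then $b$ is central. If the coaction is trivial, then $\beta(h_1)h_2=h_1\beta(h_2)$ for all $h\in B$, so $\beta$ is central.
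\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a finite-dimensional Yetter-Drinfeld Hopf algebra over a finite group $\Gamma$, and assume that $\dim R$ is coprime to $|\Gamma|$.
\begin{enumerate}[leftmargin=*, label=(\alph*)]
\item\label{it:mainprime} If $|\Gamma|$ is prime, then the action or the coaction of $\Gamma$ on $R$ is trivial.
\item\label{it:mainsf} If $|\Gamma|$ is square-free, then $R$ is trivial.
\end{enumerate}
In particular, every Hopf superalgebra of odd dimension is purely even.
\end{theorem}

\begin{proof}
Part \ref{it:mainprime} is Proposition \ref{pro:prime}. For a Hopf superalgebra, each of its two alternatives says that the odd part is zero.

We prove part \ref{it:mainsf} by induction on $|\Gamma|$, the case of the trivial group being clear. Let $p$ be the smallest prime dividing $|\Gamma|$. By Burnside's normal complement theorem, $\Gamma$ has a normal subgroup $\Gamma_0$ of index $p$. Let $b\in\Gamma$ have order $p$, and let $\beta$ be the character of $B=R\#\C\Gamma$ obtained from a non-trivial character of $\Gamma/\Gamma_0$. Since $p^2$ does not divide $\dim B$, Corollary \ref{cor:central} applies.

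If $b$ is central in $B$, then it is central in $\Gamma$ and acts trivially on $R$. So $R$ is a Yetter-Drinfeld Hopf algebra over $\Gamma/\langle b\rangle$, with the same braiding. If $\beta$ is central in $B^*$, then \eqref{eq:boson} gives $\beta(g)=1$ whenever $R_g\neq0$. So $R$ is a Yetter-Drinfeld Hopf algebra over $\Gamma_0$, again with the same braiding. In both cases $R$ is trivial by induction.
\end{proof}

\section{Application: ordinary Hopf algebras}\label{sec:hopf}

\subsection{Traces of coprime automorphisms}

The trace of an automorphism of a finite group on the group algebra is the order of the subgroup of fixed points, so it divides the order of the group. For automorphisms of coprime order, this extends to all Hopf algebras, semisimple or not.

\begin{theorem}\label{thm:lagrange}
Let $\sigma$ be an automorphism of a Hopf algebra $R$ whose order is finite and coprime to $\dim R$. Then $\Tr(\sigma)\neq0$, and $\dim R/\Tr(\sigma)$ is an algebraic integer.
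\end{theorem}

\begin{proof}
We argue by induction on the order of $\sigma$, the case $\sigma=\id$ being clear. Regard $R$ as a Yetter-Drinfeld Hopf algebra over $\Gamma=\langle\sigma\rangle$ with trivial coaction. Let $p$ be a prime dividing $|\Gamma|$, and let $y=\sigma_{p'}$. By induction, $\br(y)$ divides $\dim R$. So its norm is prime to $p$, and $\ba^y$ is defined.

The group $\widehat\Gamma$ acts trivially on $R$. By Remark \ref{rem:support}, we have $g_\mu=1$ for every $\mu$ in the support of $\ba$ or of $\ba^y$. Proposition \ref{pro:inverse} \ref{it:support} then gives $\mu(\kappa_p)=1$ on $\supp\ba$, so $\kappa_p$ acts trivially on $R$. Consequently $\bar x_\mu$ acts trivially on $R$ for every $\mu\in\supp\ba^y$. By Proposition \ref{pro:inverse} \ref{it:integral}, all the numbers $\br(y)\ba^y_\mu$ are algebraic integers. Hence $\br(\sigma)=\br^y(\sigma_p)$ is non-zero, and
$$\frac{\br(y)}{\br(\sigma)}=\sum_{\mu\in A}\br(y)\,\ba^y_\mu\,\mu(\sigma_p)$$
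is an algebraic integer.
\end{proof}

\begin{remark}
Coprimality cannot be omitted. Let $\zeta$ be a primitive cube root of unity. The Taft algebra of dimension $9$ has an automorphism of order $6$ that fixes the group-like elements and multiplies the skew-primitive generator by $-\zeta$. Its trace is $3(1-\zeta+\zeta^2)=-6\zeta$, which does not divide $9$.
\end{remark}

\subsection{Hopf algebras of square-free dimension}

\begin{pro}\label{pro:coprime}
Let $B$ be a Hopf algebra of square-free dimension, with distinguished group-like elements $g\in G(B)$ and $\alpha\in G(B^*)$. Then the orders of $g$ and $\alpha$ are coprime.
\end{pro}

\begin{proof}
Suppose that a prime $p$ divides both orders. By \ref{NZ}, the elements $g_p$ and $\alpha_p$ have order $p$. By Corollary \ref{cor:central}, we have $\alpha_p(g_p)\neq1$, and one of $g_p$ and $\alpha_p$ is central. By duality we may assume that $g_p$ is central. If $\Lambda$ is a non-zero left integral of $B$, then $\Lambda g_p=g_p\Lambda=\Lambda$. This says that $\alpha(g_p)=1$. Since $\alpha(g_p)=\alpha_p(g_p)$, we have reached a contradiction.
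\end{proof}

\begin{cor}\label{cor:selfdual}
Let $B$ be a Hopf algebra of square-free dimension whose two distinguished group-like elements have the same order. Then $B$ is semisimple. In particular, this holds if $B\simeq B^*$.
\end{cor}

\begin{proof}
By Proposition \ref{pro:coprime}, both distinguished group-like elements are trivial. Thus $B$ and $B^*$ are unimodular, and $S^4=\id$ by \ref{Rad}. If $\dim B$ is odd, then $\Tr(S^2)$ is odd, and $B$ is semisimple by \ref{LR}. Otherwise $\dim B$ is twice an odd number. In such a dimension, Ng proved that $B$ is semisimple whenever $B$ and $B^*$ are unimodular \cite{Ng}.
\end{proof}

\begin{cor}
Let $B$ be a Hopf algebra whose dimension is a product of three distinct primes. If $|G(B)|$ and $|G(B^*)|$ are not coprime, then $B$ is semisimple.
\end{cor}

\begin{proof}
By Corollary \ref{cor:central} and \ref{LR}, we may assume that $B$ has a central group-like element $b$ of prime order. The dimension of the Hopf algebra $B/(b-1)B$ is a product of two distinct primes, so this quotient is semisimple by \cite{Ng} and \cite{ZLY}. It is a direct factor of the algebra $B$, and the counit factors through it. Hence the trivial $B$-module is projective, and $B$ is semisimple.
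\end{proof}

\end{document}
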